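\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CH}{\mathcal{C}_{H}}
\newcommand{\Csk}{C_{\mathrm{sk}}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\rin}{\rho_{\mathrm{in}}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\Pmin}{P_{\min}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Square-root response of the Hellinger coherence in multiflavor neutrino oscillations\\ with matter effects and wave-packet separation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the response of the Hellinger-distance coherence of a neutrino state to weak Lindblad damping for any number $N$ of flavors, any matter profile, any dissipator and any amount of wave-packet separation. The response is an explicit matrix square root, with a remainder that is linear in the damping $\eps=\Gamma L$ and bounded uniformly in the undamped state. The $\sqrt{\eps}$ law found by Rai, Das and Kapoor for two flavors in vacuum is a special case. With two flavors, a wave-packet damping $\eps_{\rm wp}$ removes that law once $\eps\ll\eps_{\rm wp}$. We show that with $N$ flavors it generically survives down to $\eps\sim\eps_{\rm wp}^{N-1}$ and no further, passing through $N-1$ windows with explicit coefficients. For three populated flavors in vacuum, the only mass-basis dephasing for which the second window is absent is $\Gamma_{ij}\propto(\Delta m^{2}_{ij})^{2}$. At a Daya Bay working point with the narrowest allowed wave packets and the solar splitting neglected, the leading three-flavor response is $0.26\%$, against $0.006\%$ with two flavors. The loss of coherence also fixes, up to constants, the number of neutrinos an ideal measurement needs to detect the damping.
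\end{abstract}

\maketitle

\section{Introduction}

Flavor oscillations arise from interference between neutrino mass eigenstates \cite{Pontecorvo,MNS}, and so they register any process that degrades the relative phases of those states. This has motivated the study of the propagating neutrino through entanglement \cite{Blasone2009} and through the resource theory of coherence \cite{BCP2014}. The $l_1$ coherence in particular has been evaluated for three flavors, with wave packets and in matter \cite{Ettefaghi2020,Ravari2022,Konwar2026}.

Coupling to an environment is usually described by a Lindblad dissipator \cite{Lindblad}, whose rate $\Gamma$ is bounded by oscillation data \cite{DeRomeri2023}. Rai, Das and Kapoor \cite{RDK} observed that the Hellinger-distance coherence $\CH$ \cite{JinFei2018} responds to such damping nonanalytically. For two flavors in vacuum and a pure undamped state they obtained
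\begin{equation}
\CH=\CH^{(0)}-K\sqrt{\eps}+O(\eps),\quad
K=\frac{2\sqrt2\,u\sin2\theta}{\sqrt{1-2u}},
\label{eq:RDK}
\end{equation}
where $\eps\simeq\Gamma L$, $L$ is the baseline and $u=P_{\alpha\alpha}(1-P_{\alpha\alpha})$. They also found the effect to be fragile. Wave-packet separation makes the undamped state mixed, and at the smallest allowed packet width their Daya Bay response falls from $0.18\%$ to $0.006\%$. Three flavors, matter, appreciable separation and statistical resolution were left open.

The starting point of this paper is that the square root requires only \emph{one} small eigenvalue of the undamped state. With two flavors this is the same as near purity, but with more flavors it is a much weaker condition. A wave-packet damping $\eps_{\rm wp}$ produces eigenvalues of orders $1,\eps_{\rm wp},\eps_{\rm wp}^{2},\dots$, and a dissipator can lift the last of them even when its effect on the second is negligible. To exploit this we need an expansion of $\sqrt\rho$ that remains valid when small eigenvalues and the perturbation tend to zero together. The expansions about a singular matrix due to Carlsson \cite{Carlsson} and to Grace and Guha \cite{GraceGuha} hold the nonzero eigenvalues away from zero. They would supply the coefficient at a fixed undamped state, and higher terms as well, but they do not cover this joint limit.

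We derive a uniform expansion with explicit error constants, Eq.~\eqref{eq:main}. From it we obtain the threshold for square-root behavior, Eq.~\eqref{eq:threshold}, and the sequence of square-root laws that replaces Eq.~\eqref{eq:RDK} in the presence of wave packets, Eq.~\eqref{eq:stair}. The eigenvalue hierarchy used there is of the kind known for kernel matrices in the flat limit \cite{BU2021}. For neutrinos, Razzaghi \cite{Razzaghi} has studied the R\'enyi entropies of the wave-packet state, and noted that its third eigenvalue vanishes while the 1--2 coherence is intact. Neither work treats the response to a dissipator.

Section~\ref{sec:framework} defines the states and the coherence measure, and Sec.~\ref{sec:closed} gives an exact three-flavor expression. The main results are in Sec.~\ref{sec:sqrt}. Section~\ref{sec:bench} applies them to Daya Bay, Sec.~\ref{sec:resolution} relates them to statistical resolution, and Sec.~\ref{sec:concl} concludes. The appendices contain the spectral estimates for wave packets and the vacuum matrix elements.

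\section{Framework}
\label{sec:framework}

\subsection{The oscillating state}

A neutrino with $N\ge2$ flavors and energy $E$ evolves with the Hamiltonian
\begin{equation}
H_\xi(x)=\xi M^{2}+V(x),\qquad \xi\equiv1/2E ,
\end{equation}
where $M^{2}$ is the mass-squared matrix and $V(x)$ is an arbitrary matter potential. We write $\Uc(y,x)$ for the unitary propagator from $x$ to $y$, suppressing the label $\xi$. An initial state $\rin$ becomes $\rho_{0,\xi}(x)=\Uc(x,0)\rin\,\Uc^\dagger(x,0)$.

Wave-packet separation is equivalent to an average over energy \cite{KNW}. The undamped flavor state at the detector is therefore
\begin{equation}
\rho_0=\big\langle\rho_{0,\xi}(L)\big\rangle ,
\end{equation}
where the brackets denote an average over any probability distribution of $\xi$. In vacuum, a Gaussian of width $1/(4E^{2}\sigma_x)$ multiplies the mass coherences by the usual factors
\begin{equation}
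\kappa^{\rm wp}_{ij}=\exp\left[-\left(\frac{\Delta m^{2}_{ij}L}{4\sqrt2E^{2}\sigma_x}\right)^{2}\right].
\end{equation}
The undamped probabilities are $P_\beta=(\rho_0)_{\beta\beta}$, and $\Pmin$ is the smallest of them. The eigenvalues of $\rho_0$ are $\lambda_1\ge\dots\ge\lambda_N\equiv\lmin$. The occupation-number representation \cite{Blasone2009} only adds rows and columns of zeros, which do not affect $\CH$, so we use $N\times N$ matrices throughout.

\subsection{Damping}

The damped state is $\rho=\langle\rho_\xi(L)\rangle$, where $\rho_\xi(0)=\rin$ and
\begin{equation}
\partial_x\rho_\xi=-i[H_\xi,\rho_\xi]+\sum_aA_a\rho_\xi A_a^\dagger-\tfrac12\{G,\rho_\xi\},
\label{eq:lindblad}
\end{equation}
with $G=\sum_aA_a^\dagger A_a$. The Lindblad operators $A_a$ may depend on position and energy, and need not be Hermitian or commute with $H_\xi$. All coefficients are piecewise continuous in $x$. We denote the operator, Hilbert--Schmidt and trace norms by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$, and assume that the integrated damping satisfies
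\begin{equation}
\Lambda\equiv\sup_\xi\int_0^L\|G(x)\|\,\dd x\le1 .
\end{equation}

The dissipator will enter the response through the one-jump operator
\begin{equation}
J=\Big\langle\int_0^L\!\dd x\sum_a\Uc(L,x)A_a\rho_{0,\xi}(x)A_a^\dagger\,\Uc^\dagger(L,x)\Big\rangle .
\label{eq:J}
\end{equation}
It involves only the undamped evolution, and it obeys $J\ge0$ and $\Tr J\le\Lambda$. When the $A_a$ are scaled by a common factor $\sqrt\Gamma$ we set $\eps\equiv\Gamma L$, so that $J$ and $\Lambda$ are exactly proportional to $\eps$. The parameter $1-e^{-\Gamma L}$ of Ref.~\cite{RDK} differs from ours at order $\eps^{2}$.

An important example is equal damping of all mass coherences in vacuum, Model~A of Ref.~\cite{DeRomeri2023}, for which $A_i=\sqrt\Gamma\,|\nu_i\rangle\langle\nu_i|$. For an initial flavor $\alpha$, mixing matrix $U$ and any wave packet,
\begin{equation}
\Lambda=\eps,\qquad J=\eps\,W,\qquad W=\sum_iw_i|\nu_i\rangle\langle\nu_i| ,
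\label{eq:modelA}
\end{equation}
where $w_i=|U_{\alpha i}|^{2}$.

\subsection{Hellinger-distance coherence}

Let $\diag X$ be the diagonal part of $X$ in the flavor basis. The Hellinger coherence \cite{JinFei2018} and the skew-information coherence \cite{Yu2017} are
\begin{align}
\CH&=2\left(1-\|\diag\sqrt\rho\,\|_2\right),\label{eq:CH}\\
\Csk&=1-\|\diag\sqrt\rho\,\|_2^{2}=\sum_{\beta\ne\gamma}\big|(\sqrt\rho)_{\beta\gamma}\big|^{2}.\label{eq:Csk}
\end{align}
A superscript $(0)$ marks their values on $\rho_0$, which includes the wave-packet average. We define
\begin{equation}
\delta\CH=\CH^{(0)}-\CH,\quad D=\diag\sqrt{\rho_0},\quad\omega=\|D\|_2 .
\end{equation}
Since $\sqrt{\rho_0}\ge\rho_0$, we have $D_{\beta\beta}\ge P_\beta$, and hence $N^{-1/2}\le\omega\le1$.

Three standard properties of the square root are used. It is operator monotone. For positive matrices it satisfies the Powers--St{\o}rmer inequality \cite{PS},
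\begin{equation}
\big\|\sqrt X-\sqrt{X'}\big\|_2^{2}\le\|X-X'\|_1 .
\label{eq:PS}
\end{equation}
For Hilbert--Schmidt operators $X$ and $X'$ from any Hilbert space into $\mathbb C^{N}$ it satisfies the Araki--Yamagami inequality \cite{AY},
\begin{equation}
\big\|\sqrt{XX^\dagger}-\sqrt{X'X'^\dagger}\big\|_2\le\sqrt2\,\|X-X'\|_2 .
\label{eq:AY}
\end{equation}

\section{Closed form for three flavors}
\label{sec:closed}

The root of a positive $2\times2$ matrix $X\neq0$ is
\begin{equation}
\sqrt X=\frac{X+\sqrt{\det X}\,\mathbb I}{\sqrt{\Tr X+2\sqrt{\det X}}},
\label{eq:root2}
\end{equation}
which is the basis of the exact result of Ref.~\cite{RDK}. Its $3\times3$ counterpart is known from continuum mechanics \cite{HogerCarlson}. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the eigenvalues of $\sqrt\rho$. Multiplying the Cayley--Hamilton identity for $\sqrt\rho$ by $\sqrt\rho+\sigma_1$ and using $\sigma_1^{2}=1+2\sigma_2$ gives
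\begin{equation}
(\sigma_1\sigma_2-\sigma_3)\sqrt\rho=\sigma_1\sigma_3\mathbb I+(1+\sigma_2)\rho-\rho^{2}.
\end{equation}
For distinct flavors $\beta,\gamma,\delta$ one has $(\rho^{2})_{\beta\gamma}=(1-\rho_{\delta\delta})\rho_{\beta\gamma}+\rho_{\beta\delta}\rho_{\delta\gamma}$. Every mixed three-flavor state therefore has
\begin{equation}
\Csk=\frac{2\sum_{\beta<\gamma}\left|(\sigma_2+\rho_{\delta\delta})\rho_{\beta\gamma}-\rho_{\beta\delta}\rho_{\delta\gamma}\right|^{2}}{(\sigma_1\sigma_2-\sigma_3)^{2}} ,
\label{eq:closed}
\end{equation}
with $\delta$ the remaining flavor, and $\CH=2(1-\sqrt{1-\Csk})$. Here $\sigma_3=\sqrt{\det\rho}$, and $\sigma_1$ is the largest root of
\begin{equation}
(\sigma^{2}-1)^{2}=2\left(1-\Tr\rho^{2}\right)+8\sigma_3\,\sigma .
\end{equation}

If one flavor is empty, Eq.~\eqref{eq:closed} becomes the two-flavor expression $2|\rho_{\beta\gamma}|^{2}/(1+2\sigma_2)$. In general it contains a second source of nonanalytic behavior, $\sigma_3$, which vanishes on rank-two mixed states as well as on pure ones. Its numerator and denominator both vanish in the pure limit, so the weak-damping regime is better approached directly.

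\section{Response to weak damping}
\label{sec:sqrt}

\subsection{Uniform expansion}
\label{sec:uniform}

Choose any projector $\Pi$ that commutes with $\rho_0$, and any $g>0$ with $\rho_0\ge g\Pi$. The choice $\Pi=0$ is allowed, with $g=\infty$. No gap is required between the eigenvalues inside and outside $\Pi$. Set
\begin{equation}
Q=\mathbb I-\Pi,\qquad R=Q\rho_0Q,\qquad B=QJQ ,
\end{equation}
and
\begin{equation}
Y=\sqrt{R+B}-\sqrt R=\sqrt{\rho_0+B}-\sqrt{\rho_0}.
\label{eq:Y}
\end{equation}
Operator monotonicity gives $Y\ge0$, and Eq.~\eqref{eq:PS} gives $\|Y\|_2^{2}\le\Tr B\le\Lambda$. We replace $\sqrt\rho$ first by $\sqrt{\rho_0+J}$ and then by $\sqrt{\rho_0+B}$, bounding the error each time.

The first replacement uses the expansion in quantum jumps \cite{PlenioKnight}. Fix $\xi$, let $\Vc(y,x)$ be the propagator generated by $H_\xi-iG/2$, and put $\ell(x)=\int_0^x\|G\|$. The operator $\Vc$ is a contraction, and Duhamel's formula gives
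\begin{equation}
\|\Vc(y,x)-\Uc(y,x)\|\le\tfrac12\left[\ell(y)-\ell(x)\right].
\label{eq:duhamel}
\end{equation}
The integral form of Eq.~\eqref{eq:lindblad} is
\begin{align}
\rho_\xi(y)&=\Vc(y,0)\rin\Vc^\dagger(y,0)+\tau(y),\\
\tau(y)&=\int_0^y\!\dd x\sum_a\Vc(y,x)A_a\rho_\xi(x)A_a^\dagger\Vc^\dagger(y,x),
\end{align}
where $\tau(y)\ge0$ and $\Tr\tau(y)\le\ell(y)$. Inserting the first line into the second splits $\tau(L)$ into a term with exactly one jump and a positive remainder $\tau_2$, with $\Tr\tau_2\le\int_0^L\ell'\ell\,\dd x\le\Lambda^{2}/2$.

It follows that $\rho=XX^\dagger$ and $\rho_0+J=X'X'^\dagger$ for row operators $X$ and $X'$ made of the following corresponding blocks:
\begin{equation}
\begin{array}{c|c}
X & X'\\ \hline
\Vc(L,0)\sqrt{\rin} & \Uc(L,0)\sqrt{\rin}\\[2pt]
\Vc(L,x)A_a\Vc(x,0)\sqrt{\rin} & \Uc(L,x)A_a\Uc(x,0)\sqrt{\rin}\\[2pt]
\sqrt{\tau_2} & 0
\end{array}
\end{equation}
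In forming the products, $a$ is summed, $x$ is integrated and $\xi$ is averaged.

By Eq.~\eqref{eq:duhamel}, the first pair contributes at most $\Lambda^{2}/4$ to $\|X-X'\|_2^{2}$. For the second pair, change the two propagators one at a time and use $\sum_a\|A_aZ\|_2^{2}\le\|G\|\,\|Z\|_2^{2}$, valid for any matrix $Z$. At fixed $x$, the squared difference summed over $a$ is then at most
\begin{equation}
\|G(x)\|\left[\frac{\ell(L)-\ell(x)}{2}+\frac{\ell(x)}{2}\right]^{2}\le\|G(x)\|\frac{\Lambda^{2}}{4},
\end{equation}
which integrates to at most $\Lambda^{3}/4$. The third pair contributes at most $\Lambda^{2}/2$. The total is at most $\Lambda^{2}$, so Eq.~\eqref{eq:AY} yields
\begin{equation}
\big\|\sqrt\rho-\sqrt{\rho_0+J}\big\|_2\le\sqrt2\,\Lambda .
\label{eq:step1}
\end{equation}

For the second replacement write $S=\sqrt{\rho_0+J}$, $T=\sqrt{\rho_0+B}$ and $Z=S-T$. Then $SZ+ZT=J-B$, a Sylvester equation of the type used by van Hemmen and Ando \cite{vHA}. The matrix $T$ commutes with $\Pi$, and $T\Pi\ge\sqrt g\,\Pi$. Multiplying by $\Pi$ on the right, with $F=Z\Pi$, gives $SF+FT=J\Pi$. Hence
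\begin{align}
\sqrt g\,\|F\|_2^{2}&\le\Tr(F^\dagger SF)+\Tr(F^\dagger FT)\nonumber\\
&=\Tr(F^\dagger J\Pi)\le\|F\|_2\,\|J\|_2 .
\end{align}
This controls every block of the Hermitian matrix $Z$ except $QZQ$. For that block let $C=QZ\Pi=QS\Pi$. The identity $QS^{2}Q=QT^{2}Q$ reads
\begin{equation}
(QSQ)^{2}+CC^\dagger=(QTQ)^{2},
\end{equation}
so Eq.~\eqref{eq:PS} gives $\|QZQ\|_2\le\|C\|_2$. Adding the four blocks,
\begin{equation}
\|Z\|_2^{2}\le\|\Pi Z\Pi\|_2^{2}+3\|C\|_2^{2}\le3\|F\|_2^{2}\le\frac3g\|J\|_2^{2}.
\label{eq:step2}
\end{equation}
Since $\|J\|_2\le\Lambda$, Eqs.~\eqref{eq:step1} and \eqref{eq:step2} combine to
\begin{equation}
\boxed{\ \big\|\sqrt\rho-\sqrt{\rho_0}-Y\big\|_2\le\eta\equiv\Big(\sqrt2+\sqrt{3/g}\Big)\Lambda .\ }
\label{eq:operator}
\end{equation}

By Eq.~\eqref{eq:CH}, $\delta\CH$ thus differs from $2(\|D+\diag Y\|_2-\omega)$ by at most $2\eta$. The Cauchy--Schwarz inequality and $\sqrt{\omega^{2}+t}\le\omega+t/2\omega$ give
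\begin{equation}
0\le\|D+\diag Y\|_2-\omega-\frac{\Tr(DY)}{\omega}\le\frac{\|Y\|_2^{2}}{2\omega}.
\end{equation}
We conclude that, for every $N$, matter profile, initial state, energy distribution and dissipator with $\Lambda\le1$,
\begin{equation}
\boxed{\ -2\eta\ \le\ \delta\CH-\frac2\omega\Tr(DY)\ \le\ 2\eta+\frac\Lambda\omega .\ }
\label{eq:main}
\end{equation}

Taking $\Pi=0$ makes the error at most $(2\sqrt2+\sqrt N)\Lambda$, whatever the spectrum of $\rho_0$. It also shows that $\delta\CH\ge-2\sqrt2\Lambda$: damping can create coherence only at linear order, and a nonanalytic response is always a loss. For three flavors one may instead take $\Pi$ to project on the leading eigenvector, so that $g\ge1/3$. Then $Y$ is elementary by Eq.~\eqref{eq:root2}, and the error is below $11\Lambda$ for any wave-packet separation.

Neither the order $\Lambda$ of the error nor its factor $g^{-1/2}$ can be improved. Consider two equally populated flavors with off-diagonal element $\kappa/2$, dephased according to $\kappa=\kappa_0e^{-\eps}$. For this state $\CH=2-(2+2\sqrt{1-\kappa^{2}})^{1/2}$. At $\kappa_0=1$ its expansion has a nonzero term of order $\eps$. At $\kappa_0=1-2g$ with small $g$ we may take $\Pi=\mathbb I$ and $Y=0$, and the slope at $\eps=0$ is of order $g^{-1/2}$.

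\subsection{The square-root coefficient}
\label{sec:coeff}

Hold $\rho_0$ fixed, of any rank, and let $\Pi$ project on its support. Then $R=0$, and Eq.~\eqref{eq:main} becomes
\begin{equation}
\delta\CH=K\sqrt\eps+O(\eps),\qquad K\sqrt\eps=\frac2\omega\Tr\big(D\sqrt B\big).
\label{eq:K}
\end{equation}
A diagonal element of a positive matrix vanishes exactly when that of its root does. Therefore $K>0$ if and only if $B_{\beta\beta}>0$ for some flavor with $P_\beta>0$. Otherwise the response is $O(\eps)$, and no intermediate exponent occurs.

Matter leaves a monochromatic flavor state $\psi(x)$ pure. In that case $D_{\beta\beta}=P_\beta$, $\omega^{2}=\sum_\beta P_\beta^{2}$ and
\begin{equation}
\Tr B=\int_0^L\!\dd x\sum_a\Big(\|A_a\psi(x)\|^{2}-|\langle\psi(x)|A_a|\psi(x)\rangle|^{2}\Big).
\end{equation}
For two flavors $B=Q\Tr B$ and $\Tr(DQ)=2u$. With the mass-basis operator $A=\sqrt{\Gamma/2}\,\sigma_z^{(m)}$ this gives
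\begin{equation}
K=\frac{4u}{\sqrt{1-2u}}\left[\frac2L\int_0^Lw_1(x)w_2(x)\,\dd x\right]^{1/2},
\end{equation}
where $w_i(x)=|\langle\nu_i|\psi(x)\rangle|^{2}$. This holds for every density profile. In vacuum $w_1w_2=\tfrac14\sin^{2}2\theta$, and Eq.~\eqref{eq:RDK} is recovered.

For three flavors $B$ acts on the plane orthogonal to $\psi(L)$. If $B\ne0$ and $\Delta_B^{2}$ is its determinant on that plane, Eq.~\eqref{eq:root2} gives
\begin{equation}
K\sqrt\eps=\frac2\omega\,\frac{\Tr(DB)+(1-\omega^{2})\Delta_B}{\sqrt{\Tr B+2\Delta_B}} .
\label{eq:K3}
\end{equation}
Appendix~\ref{app:vac} expresses $B$ and $\Delta_B$ through the three vacuum dephasing rates.

The oscillation probabilities restrict this coefficient sharply. On the same plane $QDQ$ has trace $2e_2$ and determinant $3P_eP_\mu P_\tau$, where $e_2=\sum_{\beta<\gamma}P_\beta P_\gamma$. Its eigenvalues are thus $\zeta_\pm=e_2\pm(e_2^{2}-3P_eP_\mu P_\tau)^{1/2}$. The inequality $\Tr\sqrt B\ge\sqrt{\Tr B}$ and Cauchy--Schwarz give
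\begin{equation}
\zeta_-\le\frac{\omega K\sqrt\eps}{2\sqrt{\Tr B}}\le\sqrt{\zeta_+^{2}+\zeta_-^{2}} .
\end{equation}
The lower end is reached when $B$ is supported on the $\zeta_-$ eigenvector, and the upper end when $\sqrt B\propto QDQ$. Both are realized by dissipators, because $A_a(x)=L^{-1/2}\,\Uc^\dagger(L,x)|\chi_a\rangle\langle\psi(x)|$ produces $J=\sum_a|\chi_a\rangle\langle\chi_a|$ for arbitrary vectors $\chi_a$.

\subsection{Threshold for square-root behavior}

We now let the spectrum of $\rho_0$ vary, and define
\begin{equation}
\Phi=\frac{\Lambda}{\sqrt{\lmin+\Lambda}} .
\end{equation}
Let $j\ge0$ be such that $J\ge j\Lambda\,\mathbb I$. For equal rates, Eq.~\eqref{eq:modelA} allows $j=\min_iw_i$. With $\Pi=0$, operator monotonicity gives
\begin{equation}
\sqrt{\rho_0+j\Lambda}-\sqrt{\rho_0}\le Y\le\sqrt{\rho_0+\Lambda}-\sqrt{\rho_0},
\end{equation}
so that $\Tr Y\ge j\Phi/2$ and $\|Y\|\le\Phi$. Using $D\ge\Pmin\mathbb I$ and $\Tr D\le\sqrt N\omega$ in Eq.~\eqref{eq:main}, we find
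\begin{equation}
\boxed{\ \begin{aligned}
\delta\CH&\ge j\Pmin\Phi-2\sqrt2\,\Lambda,\\
\delta\CH&\le2\sqrt N\,\Phi+\big(2\sqrt2+\sqrt N\big)\Lambda .
\end{aligned}\ }
\label{eq:threshold}
\end{equation}
When $\Lambda$ and $\lmin$ are both small, $\Phi\gg\Lambda$. If $j$ and $\Pmin$ stay away from zero, the response is then of order $\sqrt\Lambda$ precisely when $\Lambda\gtrsim\lmin$. The upper bound holds for every dissipator, so none produces a response of that order when $\Lambda\ll\lmin$. The threshold is thus set by the smallest eigenvalue, however mixed the rest of the spectrum is.

\subsection{Wave-packet separation}
\label{sec:wp}

Let the initial state be a flavor eigenstate and the $A_a$ be independent of energy. With $\Delta m^{2}$ the largest splitting, write
\begin{equation}
\xi=\xi_0+\frac{s\,t}{\Delta m^{2}L},\qquad\langle t\rangle=0,\quad\langle t^{2}\rangle=1 .
\end{equation}
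The distribution of $t$ fixes the packet shape. We assume that it has at least $N$ points in its support and that $\langle t^{2N}\rangle<\infty$. The parameter $s$ measures the separation, and $\eps_{\rm wp}\equiv s^{2}/2$ is the leading vacuum damping of the most widely split pair.

Let $\psi$ be the undamped final state at $\xi_0$, and let $Q_r$ project on the orthogonal complement of
\begin{equation}
\mathcal K_r=\mathrm{span}\{\psi,\partial_\xi\psi,\dots,\partial_\xi^{r-1}\psi\}.
\end{equation}
We assume $\dim\mathcal K_N=N$. In vacuum $\mathcal K_r$ is spanned by the vectors $(M^{2})^{k}\psi$ with $k<r$. By Vandermonde's determinant, the assumption then says that the masses are distinct and all $w_i>0$.

Appendix~\ref{app:wp} shows that, as $s\to0$,
\begin{equation}
\lambda_r\asymp s^{2r-2},\qquad r=1,\dots,N ,
\label{eq:hier}
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. It also shows that the leading $r$ eigenvectors span $\mathcal K_r$ up to $O(s)$. Applying Eq.~\eqref{eq:main} with $\Pi$ the projector on those eigenvectors gives, for each $r=1,\dots,N-1$,
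\begin{equation}
\boxed{\ \begin{aligned}
\delta\CH&=K_r\sqrt\eps+O\!\left(s^{r}+s\sqrt\eps+\eps\,s^{1-r}\right),\\
K_r\sqrt\eps&=\left.\frac2\omega\Tr\Big(D\sqrt{Q_rJQ_r}\Big)\right|_{s=0}.
\end{aligned}\ }
\label{eq:stair}
\end{equation}
The implied constants are independent of $s$ and $\eps$. All three error terms are small compared with $\sqrt\eps$ in the window
\begin{equation}
\eps_{\rm wp}^{\,r}\ll\eps\ll\eps_{\rm wp}^{\,r-1}.
\end{equation}

The first window has the plane-wave coefficient, $K_1=K$, and it is the only window for two flavors. Each further flavor adds another, with its own coefficient. For equal rates in vacuum and $\Pmin>0$, Eqs.~\eqref{eq:threshold} and \eqref{eq:hier} also cover the transitions between windows and the region below the last one:
\begin{equation}
\delta\CH\asymp\frac{\eps}{\sqrt{\eps+\eps_{\rm wp}^{N-1}}}\qquad(\eps,\eps_{\rm wp}\to0).
\label{eq:scaling}
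\end{equation}

The windows that are present can be identified exactly. Consider vacuum propagation with constant, Hermitian, mass-diagonal $A_a$, and suppose $\Pmin>0$ at $s=0$. Then $J=L\sum_aA_a|\psi\rangle\langle\psi|A_a$ at $s=0$, so $K_r=0$ exactly when every $A_a\psi$ lies in $\mathcal K_r$. Since all $w_i>0$, this happens exactly when every $A_a$ is a polynomial in $M^{2}$ of degree below $r$.

For three flavors let $(c_1,c_2,c_3)=(\Delta m^{2}_{23},\Delta m^{2}_{31},\Delta m^{2}_{12})$, with $\Delta m^{2}_{ij}=m_i^{2}-m_j^{2}$. Because $\sum_ic_i=\sum_ic_im_i^{2}=0$, the range of $Q_2$ is spanned by the unit vector with mass components
\begin{equation}
\phi_i=\frac{c_i}{\sqrt{\mathcal N}\,\psi_i^{*}},\qquad\mathcal N=\sum_i\frac{c_i^{2}}{w_i}.
\label{eq:phi}
\end{equation}
In terms of the dephasing rates $\Gamma_{ij}$, Appendix~\ref{app:vac} gives
\begin{equation}
K_2\sqrt\eps=\frac2\omega\langle\phi|D|\phi\rangle\Big[-\frac{2L}{\mathcal N}\sum_{i<j}c_ic_j\Gamma_{ij}\Big]^{1/2}.
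\label{eq:K2}
\end{equation}
This vanishes if and only if $\Gamma_{ij}\propto(\Delta m^{2}_{ij})^{2}$, which is the pattern of Gaussian wave-packet damping itself. Every other pattern of rates has a square-root response well below $\eps_{\rm wp}$.

The hierarchy of the physical splittings lowers the threshold further. With $\eps_{ij}=\eps_{\rm wp}(\Delta m^{2}_{ij}/\Delta m^{2})^{2}$, the same appendix shows that, for every $s$,
\begin{equation}
\lmin\le\frac{\langle t^{4}\rangle\,\eps_{12}\,\eps_{13}\,\eps_{23}}{\eps_{23}/w_1+\eps_{13}/w_2+\eps_{12}/w_3}.
\label{eq:lminbound}
\end{equation}
The right-hand side is of order $\eps_{12}\eps_{13}$, the product of the solar and atmospheric wave-packet dampings.

\subsection{Scope}

Equations~\eqref{eq:operator}, \eqref{eq:main} and \eqref{eq:threshold} are inequalities at finite damping. Their numerical constants are not claimed to be optimal. Equation~\eqref{eq:stair} is asymptotic, with constants that depend on the oscillation parameters, the dissipator and the packet shape. At a given working point one should use Eq.~\eqref{eq:main} or Eq.~\eqref{eq:closed}.

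The Markov assumption entered only through Eq.~\eqref{eq:step1}. The derivation of Eq.~\eqref{eq:step2} required just $\rho_0+J\ge0$, so we may put $J=\rho-\rho_0$ there and obtain
\begin{equation}
\big\|\sqrt\rho-\sqrt{\rho_0}\,\Pi-\sqrt{Q\rho Q}\big\|_2\le\sqrt{3/g}\,\|\rho-\rho_0\|_2
\end{equation}
for any two states. This covers channels with memory, such as the one considered in Ref.~\cite{RDK}.

\section{Benchmark working point}
\label{sec:bench}

\subsection{Working point}

We take the Daya Bay point of Ref.~\cite{RDK}, which has $\sin^{2}2\theta_{13}=0.084$, a plane-wave survival probability of $0.9789$ and $L=0.69$~km. The bound $\Gamma\le5.1\times10^{-24}$~GeV of Ref.~\cite{DeRomeri2023} corresponds to $\eps=1.78\times10^{-5}$. The smallest allowed packet width, $\sigma_x=2.1\times10^{-4}$~nm \cite{deGouvea2021}, corresponds to $\kappa^{\rm wp}\simeq0.993$ \cite{RDK}.

That bound on $\Gamma$ refers to equal damping of all three mass coherences, so we use Eq.~\eqref{eq:modelA}, with $\sin^{2}2\theta_{12}=0.870$ and $\theta_{23}=\pi/4$. We set $\Delta m^{2}_{21}=0$, so that the undamped survival probability is exactly the two-flavor one. All numbers below are direct evaluations of the displayed formulas.

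The undamped state is then the two-flavor state of $\nu_e$ and one equal-weight combination of $\nu_\mu$ and $\nu_\tau$. It has no component along
\begin{equation}
|b\rangle=-\sin\theta_{12}|\nu_1\rangle+\cos\theta_{12}|\nu_2\rangle ,
\end{equation}
for any $\kappa^{\rm wp}$. The dissipator nevertheless populates this direction, since
\begin{equation}
W_{bb}=\tfrac12\cos^{2}\theta_{13}\sin^{2}2\theta_{12}=0.4257 .
\end{equation}
Let $p=1-q$ be the undamped transition probability, and put $\Delta=\tfrac12\sin2\theta_{13}[1-(\kappa^{\rm wp})^{2}]^{1/2}$. By Eq.~\eqref{eq:root2}, $D$ has diagonal entries $(d,\,d'/2,\,d'/2)$, where
\begin{equation}
d=\frac{q+\Delta}{\sqrt{1+2\Delta}},\qquad d'=\frac{p+\Delta}{\sqrt{1+2\Delta}} .
\end{equation}

\subsection{Response at currently allowed damping}

For $\kappa^{\rm wp}=1$ we use Eq.~\eqref{eq:K3} with $\Tr B=0.4585\,\eps$, $\Delta_B=0.1158\,\eps$, $\Tr(DB)=0.00551\,\eps$ and $\omega=0.97901$. The result is $K=0.0254$.

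For $\kappa^{\rm wp}=0.993$ one has $p=0.02125$, $\Delta=0.01712$, $d'=0.03772$ and $\omega=0.97961$. The kernel of $\rho_0$ is spanned by $|b\rangle$, and Eq.~\eqref{eq:K} gives
\begin{equation}
K=\frac{d'}{\omega}\sqrt{W_{bb}}=0.0251 .
\end{equation}
Table~\ref{tab:bench} compares these values with the two-flavor results. The suppression by a factor of thirty found with two flavors is absent with three.

\begin{table}[t]
\caption{\label{tab:bench} Fractional loss of $\CH$ at the Daya Bay working point for $\eps=1.78\times10^{-5}$. The three-flavor loss is the leading term $K\sqrt\eps/\CH^{(0)}$ at $\Delta m^{2}_{21}=0$. The two-flavor loss is quoted from Ref.~\cite{RDK}.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{3}{c}{three flavors} & two flavors\\
$\kappa^{\rm wp}$ & $\CH^{(0)}$ & $K$ & loss & loss\\
\hline
$1$ & $0.0420$ & $0.0254$ & $0.255\%$ & $0.18\%$\\
$0.993$ & $0.0408$ & $0.0251$ & $0.260\%$ & $0.006\%$\\
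\end{tabular}
\end{ruledtabular}
\end{table}

Higher orders cannot undo this conclusion. By Eq.~\eqref{eq:Csk}, $\sqrt{\Csk}$ is the norm of the off-diagonal part of $\sqrt\rho$. The off-diagonal part of $\sqrt{\rho_0}+Y$ has squared norm $1+\Tr B-\|D+\diag Y\|_2^{2}$, so Eq.~\eqref{eq:operator} implies
\begin{equation}
\sqrt{\Csk}\le\left[\Csk^{(0)}+\Lambda-2\Tr(DY)\right]^{1/2}+\eta .
\label{eq:cert}
\end{equation}
At $\kappa^{\rm wp}=0.993$, let $\Pi$ project on the leading eigenvector. Then $g>0.999$ and $\eta<5.61\times10^{-5}$. On the remaining plane $\Tr(R+B)\ge\lambda_2+B_{bb}$ and $\det(R+B)\ge\lambda_2B_{bb}$, so Eq.~\eqref{eq:root2} gives $\Tr Y\ge\sqrt{B_{bb}}$. Hence
\begin{equation}
2\Tr(DY)\ge d'\sqrt{\eps W_{bb}}>1.03\times10^{-4}.
\end{equation}
With $\Csk^{(0)}=0.0404$, Eq.~\eqref{eq:cert} shows that $\Csk$ falls by more than $6.2\times10^{-5}$. Since $\dd\CH/\dd\Csk\ge1$, the exact fractional loss of $\CH$ in this model exceeds $0.15\%$.

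We have not recomputed the table with the solar splitting included, but its effect on the threshold follows from Eq.~\eqref{eq:lminbound}. For $\Delta m^{2}_{21}/\Delta m^{2}_{31}=0.031$ and Gaussian packets, $\eps_{12}\simeq6.7\times10^{-6}$ and $\lmin\lesssim3\times10^{-8}$. This is far below $\eps W_{bb}=7.6\times10^{-6}$, whereas the two-flavor threshold $\lambda_2\simeq2.9\times10^{-4}$ is far above it.

\section{Extension: statistical resolution}
\label{sec:resolution}

The quantum Fisher information for neutrino dephasing, and the part of it accessible to flavor measurements, are studied in Ref.~\cite{Loulijat2026}. Equation~\eqref{eq:main} connects the same question to $\delta\CH$ itself. Let $h=\|\sqrt\rho-\sqrt{\rho_0}\|_2$, so that $|\delta\CH|\le2h$ by Eq.~\eqref{eq:CH}. Taking $\Pi=0$ and using the positivity of $Y$,
\begin{equation}
\Tr(DY)\ge\Pmin\|Y\|_2\ge\Pmin\big(h-\sqrt2\Lambda\big).
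\end{equation}
Since $\omega\le1$ and $\Pmin\le1/2$, Eq.~\eqref{eq:main} gives, for every dissipator,
\begin{equation}
2\Pmin h-3\sqrt2\,\Lambda\le\delta\CH\le2h .
\label{eq:h}
\end{equation}

The distance $h$ controls hypothesis testing in a standard way. Let $p_n$ be the least average error in deciding between $n$ copies of $\rho$ and $n$ copies of $\rho_0$ with equal priors. The affinity $f=\Tr\sqrt\rho\sqrt{\rho_0}=1-h^{2}/2$ is multiplicative over copies. Holevo's bounds $1-f\le\frac12\|\rho-\rho_0\|_1\le\sqrt{1-f^{2}}$ \cite{Holevo} therefore give $f^{2n}/4\le p_n\le f^{n}/2$. The smallest number $n_*$ with $p_{n_*}\le1/8$ consequently obeys
\begin{equation}
\frac{1}{2h^{2}}\le n_*\le\left\lceil\frac{3}{h^{2}}\right\rceil .
\label{eq:nstar}
\end{equation}
Whenever $\delta\CH\gg\Lambda$ and all flavors are populated, Eqs.~\eqref{eq:h} and \eqref{eq:nstar} yield
\begin{equation}
n_*\asymp(\delta\CH)^{-2},
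\end{equation}
with constants that depend only on $\Pmin$. In each square-root window of Sec.~\ref{sec:wp} this is $n_*\asymp1/\eps$.

Flavor counting does not reach this limit. The dissipator in Eq.~\eqref{eq:lindblad} has trace norm at most $2\|G\|$ on any state, so $\|\rho-\rho_0\|_1\le2\Lambda$. The two flavor distributions then satisfy
\begin{equation}
\sum_\beta\big(\sqrt{\rho_{\beta\beta}}-\sqrt{P_\beta}\big)^{2}\le\frac{4\Lambda^{2}}{\Pmin},
\end{equation}
and Eq.~\eqref{eq:nstar}, applied to them, requires at least $\Pmin/(8\Lambda^{2})$ events. The square-root response thus reflects a quadratic gain in distinguishability. The comparison is between measurements on the energy-averaged state, and we do not propose a detector that realizes the gain.

\section{Conclusions}
\label{sec:concl}

We have obtained the response of the Hellinger coherence to weak Lindblad damping without restriction on the number of flavors, the matter profile or the purity of the undamped state. It equals $(2/\omega)\Tr[D(\sqrt{R+B}-\sqrt R)]$ up to an explicit remainder linear in the damping. At a fixed undamped state this gives the square-root coefficient and a necessary and sufficient condition for it to be nonzero.

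Because the remainder is uniform, the same formula describes the competition with wave-packet separation. The square-root behavior ends at the smallest eigenvalue of the undamped state, which is of order $\eps_{\rm wp}^{N-1}$. Its disappearance at $\eps\sim\eps_{\rm wp}$ is therefore special to two flavors, or to dissipators that imitate wave-packet damping. At Daya Bay the third state changes the predicted response by more than an order of magnitude, even in a limit where it has no effect on the undamped survival probability.

When all flavors are populated, the nonanalytic loss of coherence also measures how well the damped and undamped states can be told apart. Whether a feasible neutrino measurement can use this information remains open.

\appendix

\section{Spectrum of the wave-packet state}
\label{app:wp}

Adding a multiple of the identity to $M^{2}$ changes neither $\rho_0$ nor $\mathcal K_r$, so we take $0\le M^{2}\le\Delta m^{2}$. Regard the undamped final state as a function $\psi(v)$ of $v=st$. The Dyson expansion bounds each of its derivatives by one in norm. With $\psi^{(k)}$ the derivatives at $v=0$,
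\begin{equation}
\Big\|\psi(st)-\sum_{k<r}\frac{(st)^{k}}{k!}\psi^{(k)}\Big\|\le\frac{|st|^{r}}{r!}.
\label{eq:taylor}
\end{equation}
The sum lies in $\mathcal K_r$. By Ky Fan's principle, for $r<N$,
\begin{equation}
\sum_{k>r}\lambda_k\le\Tr(Q_r\rho_0)\le\frac{s^{2r}\langle t^{2r}\rangle}{(r!)^{2}} .
\label{eq:upper}
\end{equation}

For the lower bound let $r\le N$ and let $\chi$ be a unit vector in $\mathcal K_r$. The number $\langle\chi|\rho_0|\chi\rangle^{1/2}$ is the root mean square over $t$ of $|\langle\chi|\psi(st)\rangle|$. The monomials $1,\dots,t^{r-1}$ are linearly independent on the support of $t$. Equation~\eqref{eq:taylor} therefore gives, for $s\le1$ and some $c>0$,
\begin{equation}
\langle\chi|\rho_0|\chi\rangle^{1/2}\ge c\,s^{r-1}\Big(\sum_{k<r}|\langle\chi|\psi^{(k)}\rangle|^{2}\Big)^{1/2}-O(s^{r}).
\end{equation}
The last sum is bounded below uniformly in $\chi$, because the $\psi^{(k)}$ form a basis of $\mathcal K_r$. The min--max principle gives $\lambda_r\ge c's^{2r-2}$ for small $s$ and some $c'>0$. Together with Eq.~\eqref{eq:upper} and $\lambda_1\le1$, this proves Eq.~\eqref{eq:hier}.

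Now let $r<N$, let $\Pi$ project on the leading $r$ eigenvectors, and take $g=\lambda_r$. The projectors $Q$ and $Q_r$ have equal rank and $\rho_0\ge\lambda_r\Pi$, so
\begin{equation}
\|Q-Q_r\|_2^{2}=2\Tr(Q_r\Pi)\le\frac{2\Tr(Q_r\rho_0)}{\lambda_r}=O(s^{2}).
\label{eq:proj}
\end{equation}
The error in Eq.~\eqref{eq:main} is $O(\eps s^{1-r})$. Equations~\eqref{eq:PS} and \eqref{eq:upper} give
\begin{equation}
\|Y-\sqrt B\|_2\le2\sqrt{\Tr R}=O(s^{r}).
\end{equation}

It remains to set $s=0$ in $B$, $D$ and $\omega$. Write $J=X_sX_s^\dagger$, where $X_s$ has columns $\Uc(L,x)A_a\Uc(x,0)|\nu_\alpha\rangle$ labeled by $a$, $x$ and $t$. Each propagator differs from its value at $s=0$ by at most $s|t|$. Hence $\|X_s\|_2=O(\sqrt\eps)$ and $\|X_s-X_0\|_2=O(s\sqrt\eps)$. By Eqs.~\eqref{eq:AY} and \eqref{eq:proj},
\begin{align}
\Big\|\sqrt B-\sqrt{Q_rX_0X_0^\dagger Q_r}\Big\|_2&\le\sqrt2\,\|QX_s-Q_rX_0\|_2\nonumber\\
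&=O(s\sqrt\eps).
\end{align}
Applying Eq.~\eqref{eq:AY} to the columns $\psi(st)$ shows likewise that $D$ and $\omega$ differ from their values at $s=0$ by $O(s)$. Substitution in Eq.~\eqref{eq:main} gives Eq.~\eqref{eq:stair}.

\section{Mass-basis dephasing in vacuum}
\label{app:vac}

Let $A_a=\sum_i(\mathbf a_i)_a|\nu_i\rangle\langle\nu_i|$, with real vectors $\mathbf a_i$. The dephasing rates are $\Gamma_{ij}=\tfrac12|\mathbf a_i-\mathbf a_j|^{2}$. For a pure undamped state with mass components $\psi_i$,
\begin{equation}
J_{ij}=L\,\psi_i\psi_j^{*}\,\mathbf a_i\cdot\mathbf a_j .
\label{eq:Jvac}
\end{equation}
Projecting orthogonally to $\psi$ replaces $\mathbf a_i$ by $\mathbf a_i-\sum_kw_k\mathbf a_k$. With $\Gamma_i=\sum_kw_k\Gamma_{ik}$ and $\bar\Gamma=\sum_iw_i\Gamma_i$, this gives
\begin{equation}
B_{ij}=L\,\psi_i\psi_j^{*}\big(\Gamma_i+\Gamma_j-\Gamma_{ij}-\bar\Gamma\big),\quad\Tr B=\bar\Gamma L .
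\end{equation}

For three flavors the Cauchy--Binet formula gives $\Delta_B^{2}=L^{2}\sum_{a<a'}|\det(\psi,A_a\psi,A_{a'}\psi)|^{2}$. This equals $4L^{2}w_1w_2w_3$ times the squared area of the triangle with vertices $\mathbf a_i$. By Heron's formula,
\begin{equation}
\Delta_B^{2}=L^{2}w_1w_2w_3\Big[\Big(\sum_{i<j}\Gamma_{ij}\Big)^{2}-2\sum_{i<j}\Gamma_{ij}^{2}\Big].
\end{equation}
For equal rates, $\Tr B=\eps(1-\sum_iw_i^{2})$ and $\Delta_B^{2}=3\eps^{2}w_1w_2w_3$.

Equations~\eqref{eq:phi} and \eqref{eq:Jvac}, together with $\sum_ic_i=0$, give
\begin{equation}
\langle\phi|J|\phi\rangle=\frac L{\mathcal N}\Big|\sum_ic_i\mathbf a_i\Big|^{2}=-\frac{2L}{\mathcal N}\sum_{i<j}c_ic_j\Gamma_{ij},
\end{equation}
which proves Eq.~\eqref{eq:K2}. If this vanishes, $\mathbf a_i$ is an affine function of $m_i^{2}$, and so $\Gamma_{ij}\propto(\Delta m^{2}_{ij})^{2}$. Conversely, for such rates the expression is proportional to $(\sum_ic_im_i^{2})^{2}=0$.

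Finally,
\begin{equation}
\langle\phi|\psi(st)\rangle=\mathcal N^{-1/2}\sum_ic_i\,e^{-ist\,m_i^{2}/\Delta m^{2}} .
\end{equation}
The sum is $-c_1c_2c_3$ times the second divided difference of the exponential at the three points $m_i^{2}$. That divided difference is at most $(st/\Delta m^{2})^{2}/2$ in modulus. Therefore
\begin{equation}
\lmin\le\langle\phi|\rho_0|\phi\rangle\le\frac{(c_1c_2c_3)^{2}s^{4}\langle t^{4}\rangle}{4\mathcal N(\Delta m^{2})^{4}},
\end{equation}
which is Eq.~\eqref{eq:lminbound}.

\begin{thebibliography}{99}

\bibitem{Pontecorvo} B.~Pontecorvo, Sov. Phys. JETP \textbf{26}, 984 (1968).

\bibitem{MNS} Z.~Maki, M.~Nakagawa, and S.~Sakata, Prog. Theor. Phys. \textbf{28}, 870 (1962).

\bibitem{Blasone2009} M.~Blasone, F.~Dell'Anno, S.~De~Siena, and F.~Illuminati, Europhys. Lett. \textbf{85}, 50002 (2009).

\bibitem{BCP2014} T.~Baumgratz, M.~Cramer, and M.~B.~Plenio, Phys. Rev. Lett. \textbf{113}, 140401 (2014).

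\bibitem{Ettefaghi2020} M.~M.~Ettefaghi, Z.~S.~Tabatabaei Lotfi, and R.~Ramezani Arani, arXiv:2011.13010.

\bibitem{Ravari2022} Z.~Askaripour Ravari, M.~M.~Ettefaghi, and S.~Miraboutalebi, arXiv:2204.12332.

\bibitem{Konwar2026} L.~Konwar, A.~K.~Jha, and B.~Yadav, arXiv:2611.16709.

\bibitem{Lindblad} G.~Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).

\bibitem{DeRomeri2023} V.~De~Romeri, C.~Giunti, T.~Stuttard, and C.~A.~Ternes, J. High Energy Phys. 09 (2023) 097, arXiv:2306.14699.

\bibitem{RDK} S.~Rai, N.~Das, and T.~Kapoor, \emph{Response of Hellinger-distance based coherence to weak decoherence in two-flavor neutrino oscillations}, arXiv:2609.27697.

\bibitem{JinFei2018} Z.-X.~Jin and S.-M.~Fei, Phys. Rev. A \textbf{97}, 062342 (2018).

\bibitem{Carlsson} M.~Carlsson, \emph{Perturbation theory for the matrix square root and matrix modulus}, arXiv:1810.01464.

\bibitem{GraceGuha} M.~R.~Grace and S.~Guha, \emph{Perturbation theory for quantum information}, arXiv:2106.05533.

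\bibitem{BU2021} S.~Barthelm\'e and K.~Usevich, \emph{Spectral properties of kernel matrices in the flat limit}, arXiv:1910.14067.

\bibitem{Razzaghi} N.~Razzaghi, arXiv:2612.10765.

\bibitem{KNW} K.~Kiers, S.~Nussinov, and N.~Weiss, Phys. Rev. D \textbf{53}, 537 (1996).

\bibitem{Yu2017} C.-s.~Yu, Phys. Rev. A \textbf{95}, 042337 (2017).

\bibitem{PS} R.~T.~Powers and E.~St{\o}rmer, Commun. Math. Phys. \textbf{16}, 1 (1970).

\bibitem{AY} H.~Araki and S.~Yamagami, Commun. Math. Phys. \textbf{81}, 89 (1981).

\bibitem{HogerCarlson} A.~Hoger and D.~E.~Carlson, Q. Appl. Math. \textbf{42}, 113 (1984).

\bibitem{PlenioKnight} M.~B.~Plenio and P.~L.~Knight, Rev. Mod. Phys. \textbf{70}, 101 (1998).

\bibitem{vHA} J.~L.~van Hemmen and T.~Ando, Commun. Math. Phys. \textbf{76}, 143 (1980).

\bibitem{deGouvea2021} A.~de~Gouv\^ea, V.~De~Romeri, and C.~A.~Ternes, J. High Energy Phys. 06 (2021) 042.

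\bibitem{Loulijat2026} J.~Loulijat, A.~Slaoui, M.~Gouighri, and B.~Teklu, arXiv:2609.36038.

\bibitem{Holevo} A.~S.~Holevo, Theor. Math. Phys. \textbf{13}, 1071 (1972).

\end{thebibliography}

\end{document}
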